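\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\bt}{\mathbf t}

\begin{document}

\title{Gross--Prasad test vectors for odd special orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 22E50; Secondary 11F70}

\begin{abstract}
Let $G$ be either form of $SO(2n+1)$ over a $p$-adic field and let $H$ be the unramified nonsplit $SO(2n)$ in $G$. We consider a chain of compact open subgroups $K_m$ of $G$ which shrinks to a hyperspecial subgroup $K_H$ of $H$. For every irreducible representation $\pi$ of $G$ with a nonzero $K_H$-fixed vector, we prove that the first nonzero space $\pi^{K_m}$ occurs at the conductor of $\pi$ and is a line. This line gives a test vector for every nonzero $H$-invariant form on $\pi\otimes\sigma$ with $\sigma$ irreducible and unramified. For $n=1$ this is a theorem of Gross and Prasad. We assume neither genericity nor temperedness, and $p$ is arbitrary. Each generic Vogan packet has exactly one member with such vectors, and we compute its oldforms. As an application, the periods of the integral translates of a paramodular newform are given by correlation coefficients for a finite group, and they all vanish unless the depth of $\pi$ is tied to its conductor.
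\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Suppose that an irreducible representation of a $p$-adic group carries a nonzero linear form invariant under a subgroup. For arithmetic purposes one wants a vector on which this form does not vanish, and one wants it to be singled out by a compact open subgroup. This is the test vector problem (cf. \cite{gro91}). We solve it for the Gross--Prasad pair $SO(2n+1)\supset SO(2n)$, when $SO(2n)$ is unramified and nonsplit and its representation is unramified. The representation of $SO(2n+1)$ is arbitrary.

We first recall the rank one case. Let $E/F$ be the unramified quadratic extension of a $p$-adic field, and let $\pi$ be a representation of ${\rm PGL}_2(F)$, or of its inner form, which has a nonzero $E^\times$-invariant form. Gross and Prasad \cite{gp91}, following \cite{gro88}, showed that the form is nonzero on the line fixed by the units of an order which contains $\oo_E$ and whose reduced discriminant is the conductor of $\pi$.

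In higher rank, attention has centred on the paramodular groups, which are adapted to the \emph{split} $SO(2n)$. Gross conjectured a newform theory for them \cite{gro16}, extending \cite{rs07}. Tsai studied the supercuspidal case \cite{tsa13}, and Cheng proved uniqueness and reduced existence to that case \cite{che25,che26}. For the nonsplit $SO(2n)$, Anandavardhanan \cite{ana26} recently computed the period of translates of the paramodular newform for representations of Saito--Kurokawa type, by a reduction to rank one. Theorem \ref{thm3} below shows that these translates often fail to be test vectors for other representations. The remedy is to generalize the orders of \cite{gro88}.

Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\oo$, maximal ideal $\pp=\varpi\oo$ and residue cardinality $q$. Let $n\geq1$ and $r=n-1$. Let $L$ be the orthogonal sum of $r$ unimodular hyperbolic planes and $(\oo_E,N_{E/F})$, and put $W=L\otimes F$. For $\epsilon\in\{0,1\}$ let
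\[
V=V_\epsilon=W\perp Fz,\qquad Q(z)=\varpi^\epsilon .
\]
Put $G=G_\epsilon=SO(V)$, $H=SO(W)$ and $K_H=SO(L)$. The group $G_0$ is split and $G_1$ is its nonsplit inner form. For $m=\epsilon+2j$ with $j\geq0$, let $L_m=L\perp\pp^jz$, let $L_m^*$ be its dual lattice, and define
\begin{equation}\label{k-def}
K_m=\{g\in G\mid (g-1)L_m^*\subset L_m\}.
\end{equation}
These groups decrease with $m$ and their intersection is $K_H$. Let $\HH$ be the Hecke algebra of $(H,K_H)$, and let $\HH_{\leq k}$ consist of the elements whose Satake transform has degree at most $k$ in each variable. A representation of $H$ is \emph{unramified} if it has a nonzero $K_H$-fixed vector. We write $a(\pi)$ for the conductor exponent of the $2n$-dimensional $L$-parameter of $\pi$ \cite{art13,ish24}.

\begin{theorem}\label{thm1}
Let $\pi$ be an irreducible smooth representation of $G_\epsilon$ with $\pi^{K_H}\neq0$, and let $a=a(\pi)$.
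\begin{itemize}
\item[1.] We have $a\equiv\epsilon \pmod 2$ and $\pi^{K_m}=0$ for $m<a$. The space $\pi^{K_a}$ is a line, say $\C v_\pi$.
\item[2.] For every $k\geq0$, we have $\pi^{K_{a+2k}}=\HH_{\leq k}\,v_\pi$.
\item[3.] Let $\sigma$ be an irreducible unramified representation of $H$, with spherical vector $v_\sigma$. If $0\neq\ell\in{\rm Hom}_H(\pi\otimes\sigma,\C)$, then
\[
\ell(v_\pi\otimes v_\sigma)\neq0 .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The hypothesis $\pi^{K_H}\neq0$ is automatic if a form $\ell$ as in (3) exists. Taking $\sigma=1$, we get a test vector in every $H$-distinguished irreducible representation, and in particular in those of \cite{ana26}. To our knowledge the theorem is new for every $n\geq2$. The group $K_1$ for $n=2$ plays a central role in \cite{dprt24}.
\end{remark}

The next result says where these vectors are found. The Vogan packet of a parameter $\phi$ consists of representations of $G_0$ and $G_1$. Its members are indexed by assigning a sign to each isomorphism class of irreducible symplectic summands $\phi_i$ of $\phi$.

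\begin{theorem}\label{thm2}
Let $\phi$ be a generic $L$-parameter, for instance a tempered one. Exactly one member $\pi$ of its Vogan packet has $\pi^{K_H}\neq0$, namely the one with signs $(-1)^{a(\phi_i)}$. The $\HH$-module $\pi^{K_H}$ is free on $v_\pi$, and
\[
\dim\pi^{K_{a(\phi)+2k}}=\binom{k+n-1}{n-1}\qquad(k\geq0).
\]
\end{theorem}

Thus $\pi$ is not generic as soon as some $a(\phi_i)$ is odd. The signs come from the local Gross--Prasad conjecture, proved in \cite{wal12b,mw12}. Theorem \ref{thm1} also has an immediate global consequence.

\begin{corollary}\label{coro}
Let $\mathbf W\subset\mathbf V$ be quadratic spaces of dimensions $2n$ and $2n+1$ over a number field, and let $\pi$ and $\sigma$ be cuspidal automorphic representations of $SO(\mathbf V)$ and $SO(\mathbf W)$. Let $S$ be a nonempty finite set of finite places which are inert in the discriminant field of $\mathbf W$ and at which $\sigma$ is unramified. If the $SO(\mathbf W)$-period is nonzero on $\pi\otimes\sigma$, then it is nonzero on a pure tensor whose component at each $x\in S$ is $v_{\pi_x}\otimes v_{\sigma_x}$.
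\end{corollary}

Now we return to paramodular newforms. Assume that $p$ is odd, $\epsilon=0$ and $n\geq2$. Let $C(j)$ be the principal congruence subgroup of level $\pp^j$ in $G(\oo)=SO(L_0)$. Let $H^+$ be the stabilizer of a vector $z^+\in L_0$ of unit norm whose orthogonal complement is split. Then $H^+(\oo)C(j)$ is the conjugate of the paramodular group of level $2j$ which is used in \cite{ana26}.

\begin{theorem}\label{thm3}
Let $\pi$, $\sigma$ and $\ell$ be as in Theorem \ref{thm1}, with $a(\pi)=2j>0$. Suppose that $v^+\in\pi$ is nonzero and fixed by $H^+(\oo)C(j)$. Choose a $G(\oo)$-invariant inner product on $\pi^{C(j)}$, and scale $v^+$ and $v_\pi$ to be unit vectors.
\begin{itemize}
\item[1.] For every $g\in G(\oo)$, we have
\[
\ell(\pi(g)v^+\otimes v_\sigma)=(\pi(g)v^+,v_\pi)\,\ell(v_\pi\otimes v_\sigma).
\]
\item[2.] If $j\geq2$ and the depth of $\pi$ is not $j-1$, then both sides vanish for every $g\in G(\oo)$.
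\end{itemize}
\end{theorem}

\begin{remark}
The number $|(\pi(g)v^+,v_\pi)|^2$ is a correlation coefficient in the sense of \cite{gro91} for the finite group $G(\oo/\pp^j)$, and it does not depend on $\sigma$. So (1) extends to all $\pi$ and all levels the link between periods and correlation which \cite{ana26} gives for Saito--Kurokawa representations of conductor two. Part (2) applies, for example, whenever $\pi$ has depth zero and $a(\pi)\geq4$.
\end{remark}

The proof of Theorem \ref{thm1} uses no Rankin--Selberg functional equation and no Whittaker model. For a standard module $\pi$, multiplicity one makes $\pi^{K_H}$ a free $\HH$-module of rank at most one. We show that the level of a vector can be read from a Jacquet module, and deduce that the generator is the unique vector of least level, up to scalars. To find this level we induce from ${\rm GL}_1\times G$. The intertwining operator acts on the generator by a function of $q^{-s}$ without zeros in the unit disc. Such a function is determined by its modulus on the circle. That modulus is given by the Plancherel measure, which contains the conductor, while the value at the centre gives the level.

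The study of newforms through a Hecke module for a smaller group goes back to \cite{jpss81} and is the method of \cite{tsa13}. Gross--Prasad multiplicity one was used for the uniqueness of newforms in \cite{aoy24,che25}. The sections supported on one double coset, and the restriction to a closed orbit in \S\ref{conductor}, are modelled on \cite[\S4]{ana26}, which draws on \cite{che25} and \cite[\S15]{ggp12}. We use no result on paramodular newforms. We do not treat ramified $E/F$, and we do not address the conjecture on Legendre polynomials stated in \cite{ana26}.

\section{Preliminaries}

This section contains the facts about the groups $K_m$ that we need, followed by the results that we quote. Induction is normalized, Jacquet modules are not, and $\nu=|\cdot|_F$. We fix an additive character $\psi$ of conductor $\oo$.

\subsection{The subgroups $K_m$}\label{groups}

Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$. The lattice $L$ is self-dual for $B$. For $m=\epsilon+2j$ put
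\[
z_m=\varpi^jz,\qquad z_m^*=\frac{z_m}{2\varpi^m}.
\]
Then $B(z_m,z_m^*)=1$ and $L_m^*=L\perp\oo z_m^*$. The group $K_m$ is the subgroup of $SO(L_m)$ which acts trivially on $L_m^*/L_m$. Clearly $K_{m+2}\subset K_m$, $H\cap K_m=K_H$ and $\bigcap_mK_m=K_H$. By compactness, $\pi^{K_H}=\bigcup_m\pi^{K_m}$ for every smooth $\pi$.

For the rest of this subsection let $n\geq2$. Let $e,f$ be the standard basis of one of the hyperbolic planes of $L$. We use $\flat$ for the objects of rank $n-1$ obtained by removing this plane, so that $V=Fe\oplus V^\flat\oplus Ff$. For $y\in V^\flat$ define $u(y)\in G$ by
\[
u(y)e=e,\qquad u(y)x=x-B(x,y)e\quad(x\in V^\flat),\qquad u(y)f=f+y-Q(y)e .
\]
Define $\bar u(y)$ by interchanging $e$ and $f$. Let $\bt(c)$ multiply $e$ by $c$ and $f$ by $c^{-1}$, and fix $V^\flat$. The stabilizer $P$ of $Fe$ has Levi subgroup $\bt(F^\times)\times G^\flat$ and unipotent radical $N=u(V^\flat)$. The parabolic subgroup $P_H=P\cap H$ has radical $N_H=u(W^\flat)$. Note that $u(y)$ and $\bar u(y)$ lie in $K_m$ if and only if $y\in L_m^\flat$.

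The following lemma is a variant of Eichler's criterion.

\begin{lemma}\label{eichler}
The group $K_m$ is generated by $K_H$ and $u(\oo z_m)$. It acts transitively on
\[
\mathcal X_m=\{x\in z_m^*+L_m\mid Q(x)=Q(z_m^*)\}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma\subset K_m$ be the subgroup generated by $K_H$ and $u(\oo z_m)$. It contains $u(L_m^\flat)$. It also contains $\bar u(L_m^\flat)$, since some element of $K_H$ interchanges $e$ and $f$. The stabilizer of $z_m^*$ in $K_m$ is $K_H$, so it suffices to show that $\Gamma$ is transitive on $\mathcal X_m$.

Let $x=\alpha e+x^\flat+\beta f\in\mathcal X_m$. Then
\[
u(y)x=\bigl(\alpha-B(x^\flat,y)-\beta Q(y)\bigr)e+(x^\flat+\beta y)+\beta f .
\]
If $\beta$ is a unit, take $y=\beta^{-1}(z_m^*-x^\flat)$. Comparing norms gives $u(y)x=z_m^*+\beta f=\bar u(-\beta z_m)z_m^*$. The case where $\alpha$ is a unit is symmetric. If $\alpha,\beta\in\pp$, take $y=2\varpi^mx^\flat\in L_m^\flat$. Then $B(x^\flat,y)=1-4\varpi^m\alpha\beta$, so the $e$-coordinate of $u(y)x$ is a unit.
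\end{proof}

\begin{lemma}\label{commute}
Let $k\in K_H$ satisfy $ke=ce+\varpi y$ with $c\in\oo^\times$ and $y\in L$. For every $s\in\oo$,
\[
k\,u(sz_m)\,k^{-1}\in u(csz_m)K_{m+2}.
\]
\end{lemma}

\begin{proof}
Let $g=u(-csz_m)\,k\,u(sz_m)\,k^{-1}\in K_m$. Since $u(sz_m)z_m^*=z_m^*-se$, we have
\[
gz_m^*=z_m^*-s\varpi\,u(-csz_m)y .
\]
The vector $ke$ is isotropic, so $b=B(y,e)$ lies in $\pp$. Hence
\[
u(-csz_m)y=y-bcsz_m-bc^2s^2\varpi^me\in L_{m+2}.
\]
As $z_{m+2}^*=\varpi^{-1}z_m^*$, this gives $gz_{m+2}^*\in\mathcal X_{m+2}$. By Lemma \ref{eichler}, $g$ lies in $K_{m+2}(H\cap K_m)=K_{m+2}$.
\end{proof}

Finally, the lattice $L_\epsilon$ is maximal and $K_\epsilon$ is the special parahoric subgroup attached to it. The Iwasawa decomposition and the commutativity of special parahoric Hecke algebras \cite{hr10} give
\begin{equation}\label{special}
\dim\pi^{K_\epsilon}\leq1
\end{equation}
whenever $\pi$ is parabolically induced from an irreducible representation.

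\subsection{Unramified representations of $H$}\label{unram}

A minimal parabolic subgroup $M_0N_0$ of $H$ has $M_0=(F^\times)^r\times SO(E)$, and $SO(E)$ is compact. The Weyl group $\mathcal W$ is the group of signed permutations of $r$ letters. The Satake isomorphism identifies $\HH$ with $\mathcal A^{\mathcal W}$, where $\mathcal A=\C[X_1^{\pm1},\dots,X_r^{\pm1}]$. So $\HH$ is the polynomial ring on the elementary symmetric functions of the $X_i+X_i^{-1}$, and $\mathcal A$ is free of rank $|\mathcal W|$ over $\HH$. Write $\deg T$ for the degree of $T\in\HH$ in $X_1$. This is its total degree in these $r$ generators, and hence
\begin{equation}\label{count}
\dim\HH_{\leq k}=\binom{k+r}{r}.
\end{equation}

Let $\mathcal I\subset K_H$ be an Iwahori subgroup. We recall two facts \cite{bor76,cas80,bk98}. First, for every smooth representation $\rho$ of $H$ the natural map
\begin{equation}\label{iwahori}
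\rho^{\mathcal I}\longrightarrow(\rho_{N_0})^{M_0(\oo)}
\end{equation}
is bijective. Second, the representations generated by their $\mathcal I$-fixed vectors form a direct factor of the smooth category.

For unramified characters $\chi_i$ of $F^\times$, let $I(\chi)=\chi_1\times\dots\times\chi_r\rtimes1_{SO(E)}$ and $X_i=\chi_i(\varpi)$. The rank one Gindikin--Karpelevich factors \cite{cas80} are
\begin{equation}\label{gk}
\frac{1-q^{-1}X_iX_l^{\pm1}}{1-X_iX_l^{\pm1}}\quad(i<l),\qquad\frac{1-q^{-2}X_i^2}{1-X_i^2}.
\end{equation}
Call $\chi$ \emph{dominant} if $|\chi_i|=\nu^{b_i}$ with $b_1\geq\dots\geq b_r\geq0$. Every maximal ideal $\mathfrak m$ of $\HH$ is defined by a dominant $\chi$.

\begin{lemma}\label{universal}
Let $\chi$ be dominant, with maximal ideal $\mathfrak m$. Then $I(\chi)$ is generated by its spherical vector, and it is isomorphic to $\Sigma=C_c^\infty(H/K_H)\otimes_\HH\HH/\mathfrak m$.
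\end{lemma}

\begin{proof}
Suppose first that $\chi$ is unitary. Its stabilizer in $\mathcal W$ is generated by reflections, and for each of these the corresponding factor in (\ref{gk}) has a pole. Thus the $R$-group is trivial and $I(\chi)$ is irreducible \cite{sil78}. For any dominant $\chi$, it follows that $I(\chi)$ is induced from an irreducible tempered representation twisted by a strictly positive character. Its unique maximal proper subrepresentation is the kernel of the long intertwining operator. By (\ref{gk}), this kernel does not contain the spherical vector. This proves the first assertion and gives a surjection $\Sigma\to I(\chi)$.

By (\ref{iwahori}) and the Iwasawa decomposition, $\Sigma^{\mathcal I}\simeq\mathcal A/\mathfrak m\mathcal A$. This has dimension $|\mathcal W|=\dim I(\chi)^{\mathcal I}$. So the kernel of the surjection has no $\mathcal I$-fixed vector, and it is zero.
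\end{proof}

\begin{corollary}\label{socle}
Let $\sigma$ be a unitary unramified principal series of $H$ whose parameter has trivial stabilizer in $\mathcal W$. If ${\rm Re}\,t<1/2$, every nonzero subrepresentation of the representation $\nu^t\rtimes\sigma$ of the group of rank $n+1$ is unramified.
\end{corollary}

\begin{proof}
If ${\rm Re}\,t\leq0$, the contragredient is generated by its spherical vector, by Lemma \ref{universal}. This vector would annihilate a subrepresentation with no spherical vector, so such a subrepresentation is zero. If $0<{\rm Re}\,t<1/2$, the inducing character is regular and no numerator in (\ref{gk}) vanishes at it or at its inverse. Then $\nu^t\rtimes\sigma$ is irreducible \cite[\S3]{cas80}.
\end{proof}

\subsection{Multiplicities}\label{mult}

By a \emph{standard module} of a special orthogonal group we mean a representation
\begin{equation}\label{standard}
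\tau_1\nu^{b_1}\times\dots\times\tau_t\nu^{b_t}\rtimes\pi_0,\qquad b_1\geq\dots\geq b_t\geq0,
\end{equation}
where the $\tau_i$ and $\pi_0$ are irreducible and tempered. Note that we allow $b_t=0$. Every irreducible representation is a quotient of a standard module with all $b_i>0$, whose data determine its $L$-parameter.

Suppose that one quadratic space is obtained from another by adding an anisotropic line and some hyperbolic planes. For representations $\pi$ and $\sigma$ of their special orthogonal groups, let $d(\pi,\sigma)$ be the dimension of the space of Bessel forms on $\pi\otimes\sigma$. For the pair $(V,W)$ this space is ${\rm Hom}_H(\pi\otimes\sigma,\C)$. For $(V,W^\flat)$ it is ${\rm Hom}_{H^\flat}(\pi_{N,\psi}\otimes\sigma,\C)$, where $\psi$ denotes the character
\[
u(y+xz)\longmapsto\psi(x)\qquad(y\in W^\flat,\ x\in F).
\]
For irreducible $\pi$ and $\sigma$ we have $d(\pi,\sigma)\leq1$ \cite{wal12a}, \cite[\S15]{ggp12}. The key input for us is the following result \cite[Proposition 1.3]{mw12}.

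\begin{proposition}[M\oe glin--Waldspurger]\label{mw}
If $\pi$ and $\sigma$ are standard modules, with representations $\pi_0$ and $\sigma_0$ as in (\ref{standard}), then $d(\pi,\sigma)=d(\pi_0,\sigma_0)$.
\end{proposition}

For a standard module $\pi$ of $G$, put $d(\pi)=d(\pi,1_{SO(E)})\in\{0,1\}$. Then
\begin{equation}\label{constant}
d(\pi,I(\chi))=d(\pi,I(\chi^\flat))=d(\pi)
\end{equation}
for all dominant $\chi$ for $H$ and, if $n\geq2$, all dominant $\chi^\flat$ for $H^\flat$.

\begin{lemma}\label{fg}
If $\pi$ is a representation of $G$ of finite length and $J\subset H$ is compact open, then $\pi^J$ is finitely generated over the Hecke algebra of $(H,J)$.
\end{lemma}

\begin{proof}
The pair $(G\times H,H)$ is spherical and has finite multiplicities. By \cite[Theorem A]{aag12}, for every compact open $J'\subset G$, the space $C_c(J\backslash G/J')$ has finitely many generators $\varphi_i$ over the Hecke algebra of $(H\times G,J\times J')$. Choose $J'$ so that $\pi^{J'}$ generates $\pi$. Then the finite dimensional spaces $\pi(\varphi_i)\pi^{J'}$ generate $\pi^J$.
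\end{proof}

\section{New vectors in standard modules}\label{new}

In this section we prove that a standard module with $K_H$-fixed vectors has a one dimensional space of vectors of least level, and that this line generates all the others. The level is computed in \S\ref{conductor}.

\subsection{Two lemmas}

For $n\geq2$ and a smooth representation $\pi$ of $G$, let
\[
\mathcal B(\pi)=(\pi_{N,\psi})^{K_{H^\flat}} .
\]
This is a module over the Hecke algebra $\HH^\flat$ of $H^\flat$. Put $\bt=\bt(\varpi)$. For $v\in\pi^{K_H}$ and $i\in\mathbb Z$, let $\beta_i(v)\in\mathcal B(\pi)$ be the image of $\pi(\bt^i)v$. By smoothness, $\beta_i(v)=0$ for $i\ll0$.

\begin{lemma}\label{free}
Let $\pi$ be a standard module of $G$. Then $\pi^{K_H}$ is a free $\HH$-module of rank $d(\pi)$. If $n\geq2$, then $\mathcal B(\pi)$ is a free $\HH^\flat$-module of rank $d(\pi)$.
\end{lemma}

\begin{proof}
The module $\pi^{K_H}$ is finitely generated by Lemma \ref{fg}. By the same lemma, the Iwahori component of $\pi|_H$ is finitely generated, and hence so is its Jacquet module. It follows that the space of vectors in $\pi_{N_H}$ fixed by $\bt(\oo^\times)\times K_{H^\flat}$ is finitely generated over the noetherian ring $\HH^\flat[\bt^{\pm1}]$.

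The group $\bt(F^\times)\ltimes u(Fz)$ acts on $\pi_{N_H}$, and it is the mirabolic subgroup of ${\rm GL}_2(F)$. By \cite[Proposition 3.2]{bz77}, the kernel of $\pi_{N_H}\to\pi_N$ is $C_c^\infty(F^\times)\otimes\pi_{N,\psi}$. So the above space of fixed vectors contains $\mathcal B(\pi)\otimes\C[\bt^{\pm1}]$ as a submodule. Therefore $\mathcal B(\pi)$ is finitely generated over $\HH^\flat$.

Let $\mathfrak m$ be the maximal ideal of a dominant $\chi$. It is stable under the involution of $\HH$ induced by $h\mapsto h^{-1}$, since $-1\in\mathcal W$. By Lemma \ref{universal} and Frobenius reciprocity,
\[
\bigl(\pi^{K_H}/\mathfrak m\pi^{K_H}\bigr)^*\simeq{\rm Hom}_H(\pi\otimes I(\chi),\C).
\]
By (\ref{constant}), all fibres of $\pi^{K_H}$ have dimension $d(\pi)$. The same argument applies to $\mathcal B(\pi)$. Over a complex polynomial ring, a finitely generated module whose fibres have constant dimension is projective, and a projective module of rank at most one is free.
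\end{proof}

The second lemma shows that the coefficients $\beta_i$ detect the level exactly.

\begin{lemma}\label{level}
Let $n\geq2$, let $\pi$ be a smooth representation of $G$, and let $v\in\pi^{K_H}$. For $m=\epsilon+2j$ with $j\geq0$,
\[
v\in\pi^{K_m}\iff\beta_i(v)=0\ \text{ for all } i<-j .
\]
\end{lemma}

\begin{proof}
For $c\in\varpi^i\oo^\times$ and $x\in F$, the image of $\pi(\bt(c)u(xz))v$ in $\pi_{N,\psi}$ is $\psi(cx)\beta_i(v)$. If $v$ is fixed by $u(\pp^jz)$, this forces $\beta_i(v)=0$ for $i<-j$.

Conversely, assume this vanishing, and let $\bar v$ be the image of $v$ in $\pi_{N_H}$. For $x\in\pp^j$, the vector $u(xz)\bar v-\bar v$ dies in the twisted coinvariants of $\pi_{N_H}$ for every character of $u(Fz)\simeq F$, including the trivial one. Hence it is zero. Thus $\bar v$ is fixed by $u(\oo z_m)$.

By descending induction on $j$, we may assume that $v\in\pi^{K_{m+2}}$. Put
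\[
v'=\int_\oo\pi(u(sz_m))v\,ds,\qquad{\rm vol}(\oo)=1 .
\]
By Lemma \ref{commute}, $v'$ is fixed by the stabilizer in $K_H$ of the line spanned by $e$ modulo $\pp$. This group contains an Iwahori subgroup $\mathcal I$ in good position with respect to $M_0$. So $v-v'$ is fixed by $\mathcal I$ and has image zero in $\pi_{N_H}$. The injectivity of (\ref{iwahori}) gives $v=v'$. Thus $v$ is fixed by $u(\oo z_m)$, and Lemma \ref{eichler} shows that it is fixed by $K_m$.
\end{proof}

\subsection{The generator}

\begin{proposition}\label{generator}
Let $\pi$ be a standard module of $G$ with $\pi^{K_H}\neq0$, and let $v_0$ be a generator of the free $\HH$-module $\pi^{K_H}$. There is an integer $m(\pi)=\epsilon+2j_0$, with $j_0\geq0$, such that
\[
\pi^{K_m}=0\quad(m<m(\pi)),\qquad\pi^{K_{m(\pi)+2k}}=\HH_{\leq k}\,v_0\quad(k\geq0).
\]
\end{proposition}

\begin{proof}
If $n=1$, then $\HH=\C$ and there is nothing to prove. Let $n\geq2$, and let $T\in\HH$ be nonzero of degree $k$. The constant term of $T$ along $P_H$ is obtained from its Satake transform by rescaling $X_1$. It therefore has the form $\sum_{l=-k}^kT_l\bt^l$, with $T_l\in\HH^\flat$ and $T_k\neq0$. By the Iwasawa decomposition of $H$, the image of $Tv_0$ in $\pi_{N_H}$ is obtained by applying this constant term to the image of $v_0$. Hence
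\begin{equation}\label{satake}
\beta_i(Tv_0)=\sum_{l=-k}^kT_l\,\beta_{i+l}(v_0).
\end{equation}

Suppose that $\beta_i(v_0)=0$ for all $i\leq0$. Then (\ref{satake}) and Lemma \ref{level} give $\HH_{\leq1}v_0\subset\pi^{K_\epsilon}$. The left side has dimension $r+1\geq2$, contrary to (\ref{special}). So the least $i$ with $\beta_i(v_0)\neq0$ exists, and it equals $-j_0$ with $j_0\geq0$.

By (\ref{satake}), we have $\beta_i(Tv_0)=0$ for $i<-j_0-k$, and
\[
\beta_{-j_0-k}(Tv_0)=T_k\,\beta_{-j_0}(v_0).
\]
This is nonzero because $\mathcal B(\pi)$ is free over $\HH^\flat$. By Lemma \ref{level}, the vector $Tv_0$ is fixed by $K_{\epsilon+2j}$ if and only if $j\geq j_0+k$.
\end{proof}

\begin{remark}
For $n=2$, the line $\mathcal B(\pi)$ is dual to the space of special Bessel functionals for $E$. The proof shows that $\pi(\bt^{-j_0})v_0$ is a test vector for them.
\end{remark}

\section{The level and the conductor}\label{conductor}

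We now prove that $m(\pi)=a(\pi)$. Throughout this section, $\pi$ is irreducible and tempered with $\pi^{K_H}\neq0$. We put $m=m(\pi)$ and choose $v_0$ as in Proposition \ref{generator}, so that $\pi^{K_m}=\C v_0$.

\subsection{The induced representation}

Let $V'=Fe\oplus V\oplus Ff$, where $e,f$ now span a new hyperbolic plane. We use a prime for the objects of rank $n+1$, so that \S\ref{groups} applies with $(V')^\flat=V$. For $s\in\C$ let
\[
\Pi_s={\rm Ind}_{P'}^{G'}(\nu^s\boxtimes\pi).
\]
An element of $P'\cap K'_l$ preserves $\oo e$, and it acts on $e^\perp/Fe=V$ through $K_l$. Hence, for every level $l$,
\begin{equation}\label{levi}
{\rm pr}_{F^\times\times G}(P'\cap K'_l)=\oo^\times\times K_l .
\end{equation}
So there is a unique $F_s\in\Pi_s^{K'_m}$ supported on $P'K'_m$ with $F_s(1)=v_0$.

\begin{lemma}\label{section}
For every $s$ we have $\Pi_s^{K'_m}=\C F_s$. If ${\rm Re}\,s>0$, then $F_s$ generates the $\HH'$-module $\Pi_s^{K_{H'}}$.
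\end{lemma}

\begin{proof}
Let ${\rm Re}\,s>0$, so that $\Pi_s$ is a standard module. Let $\Phi$ generate $\Pi_s^{K_{H'}}$, and let $m'=m(\Pi_s)$. The existence of $F_s$ gives $m'\leq m$.

Suppose that $\Phi(1)=0$. Since $H'=(P'\cap H')K_{H'}$, the function $\Phi$ then vanishes on $H'$, and so does every element of $\HH'\Phi$. This contradicts $F_s(1)=v_0$. Thus $\Phi(1)\neq0$. It is fixed by $K_{m'}$, by (\ref{levi}), and therefore $m'\geq m$. Proposition \ref{generator} now gives $\Pi_s^{K'_m}=\C\Phi=\C F_s$. Finally, $\dim\Pi_s^{K'_m}$ does not depend on $s$, since $\nu^s$ is trivial on compact subgroups.
\end{proof}

Let $w\in G'$ interchange $e$ and $f$ and act by $-1$ on $V$. It has order two, centralizes $G$ and normalizes $K'_m$. Consider the intertwining operator
\[
M(s):\Pi_s\longrightarrow\Pi_{-s},\qquad M(s)\Phi(g)=\int_V\Phi(w\,u(y)\,g)\,dy,
\]
where $dy$ is normalized by ${\rm vol}(L_l)=q^{-l/2}$ for all levels $l$. The integral converges absolutely for ${\rm Re}\,s>0$, and then its image is the Langlands quotient of $\Pi_s$. It is a rational function of $X=q^{-s}$, and for imaginary $s$ its adjoint is $M(-s)$ \cite[\S IV]{wal03}. By Lemma \ref{section},
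\[
M(s)F_s=c(X)F_{-s}
\]
for a rational function $c(X)$ which has no pole in $0<|X|<1$.

\subsection{Nonvanishing in the unit disc}

\begin{lemma}\label{nonzero}
The function $c(X)$ has no zero in $0<|X|<1$.
\end{lemma}

\begin{proof}
Let ${\rm Re}\,s>0$, and let $\mathcal L\subset\Pi_{-s}$ be the image of $M(s)$. The map $\Pi_s^{K_{H'}}\to\mathcal L^{K_{H'}}$ is onto, and its source is generated by $F_s$. So it suffices to prove that $\mathcal L^{K_{H'}}\neq0$.

The modulus characters of $P'$ and $P'\cap H'$ are $\nu^{2n+1}$ and $\nu^{2n}$. Restricting functions to $H'$ therefore gives an $H'$-map
\[
\Pi_{-s}\longrightarrow\nu^{1/2-s}\rtimes(\pi|_H).
\]
Let $\sigma$ be as in Corollary \ref{socle}; it is irreducible by the proof of Lemma \ref{universal}. Since $d(\pi)=1$, by (\ref{constant}) there is an $H$-equivariant surjection $\pi\to\sigma$. Composing, we get an $H'$-map
\[
\mathcal L\longrightarrow\nu^{1/2-s}\rtimes\sigma .
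\]
Evaluation at $1$ maps $\mathcal L$ onto $\pi$, because $\mathcal L$ is a nonzero $G'$-stable subspace and $\pi$ is irreducible. Hence our map is nonzero. Its image has a nonzero $K_{H'}$-fixed vector by Corollary \ref{socle}. Taking $K_{H'}$-invariants is exact, so $\mathcal L^{K_{H'}}\neq0$.
\end{proof}

\begin{lemma}\label{centre}
The function $c(X)$ is regular at $0$, and $|c(0)|=q^{-m/2}$.
\end{lemma}

\begin{proof}
The element $w$ acts on the line $\C F_s$ by a sign, and $wu(y)w=\bar u(-y)$. Hence
\[
c(X)v_0=\pm\int_VF_s(\bar u(y))\,dy .
\]
For $y\in L_m$ the integrand is $v_0$. Suppose that $y\notin L_m$ and that $\bar u(y)=pk$ with $p\in P'$ and $k\in K'_m$. If $pe=te$, then
\[
k^{-1}e=t\,\bar u(-y)e=t\bigl(e-y-Q(y)f\bigr)
\]
lies in $L'_m$, and so $|t|\leq q^{-1}$. The dependence of $F_s(\bar u(y))$ on $s$ is through the factor $|t|^s$. By dominated convergence, the integral tends to ${\rm vol}(L_m)v_0$ as $s\to+\infty$.
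\end{proof}

\subsection{The Plancherel measure}

Let $\phi$ be the parameter of $\pi$, and put
\[
\Lambda(X)=\frac{L(s,\phi)\,\zeta_F(2s)}{L(1+s,\phi)\,\zeta_F(1+2s)} .
\]
The local Langlands correspondence is compatible with Plancherel measures; see \cite[\S2.3]{art13} for $G_0$ and \cite{ish24} for $G_1$. That is, there is a constant $C>0$, depending only on $V$ and $dy$, such that
\[
M(-s)M(s)=C\bigl[\gamma(s,\phi,\psi)\,\gamma(-s,\phi,\bar\psi)\,\gamma(2s,1,\psi)\,\gamma(-2s,1,\bar\psi)\bigr]^{-1}.
\]
Since $\phi$ is tempered and self-dual, the right side equals $Cq^{-a(\pi)}|\Lambda(X)|^2$ for imaginary $s$. For such $s$ the norm of $F_s$ is constant. Therefore
\begin{equation}\label{modulus}
|c(X)|^2=Cq^{-a(\pi)}|\Lambda(X)|^2\qquad(|X|=1),
\end{equation}
away from finitely many points.

\begin{proposition}\label{equal}
We have $m(\pi)=a(\pi)$ and $|c(X)|=q^{-a(\pi)/2}|\Lambda(X)|$.
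\end{proposition}

\begin{proof}
As $\phi$ is tempered, $\Lambda$ has no zero or pole in $|X|<1$, and $\Lambda(0)=1$. By Lemmas \ref{nonzero} and \ref{centre}, the rational function $c/\Lambda$ has no zero or pole in $|X|<1$ either. By (\ref{modulus}) it has constant nonzero modulus on the unit circle. The maximum principle, applied to it and to its inverse, shows that it is constant. Comparing its moduli at $0$ and on the circle gives
\[
q^{-m(\pi)}=Cq^{-a(\pi)}.
\]
The constant $C$ does not depend on $\pi$, so one example determines it. The representation of $G_\epsilon$ induced from the trivial representation of a minimal parabolic subgroup has a $K_\epsilon$-fixed vector. Let $\pi$ be an irreducible summand with such a vector, so that $m(\pi)=\epsilon$. Its parameter is trivial if $\epsilon=0$. If $\epsilon=1$, it is the sum of a trivial representation and the Steinberg parameter of ${\rm PGL}_2$. In both cases $a(\pi)=\epsilon$, and hence $C=1$.
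\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Write $\pi$ as the Langlands quotient of a standard module $\tilde\pi$ as in (\ref{standard}). Then $\tilde\pi^{K_H}\neq0$. Replace all the exponents $b_i$ by $0$. This does not change the dimension of the fixed space of any $K_m$. The resulting representation is a direct sum of irreducible tempered representations, each of conductor
\[
a(\pi_0)+2\sum_ia(\tau_i)=a(\pi).
\]
Applying Proposition \ref{equal} to the summands with $K_H$-fixed vectors, we get $m(\tilde\pi)=a(\pi)$.

Let $v_0$ generate $\tilde\pi^{K_H}$, and let $v_\pi$ be its image in $\pi$. The map $\tilde\pi^J\to\pi^J$ is onto for every compact subgroup $J$. Thus $\pi^{K_H}=\HH v_\pi$, and in particular $v_\pi\neq0$. Parts (1) and (2) now follow from Proposition \ref{generator}.

For (3), note that $v_\sigma$ generates $\sigma$ and $\ell$ is $H$-invariant. So $\ell(v\otimes v_\sigma)\neq0$ for some $v\in\pi$. Averaging over $K_H$, we may take $v=Tv_\pi$ with $T\in\HH$. With $T^\vee(h)=T(h^{-1})$, we get
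\[
0\neq\ell(Tv_\pi\otimes v_\sigma)=\ell(v_\pi\otimes T^\vee v_\sigma).
\]
Since $T^\vee v_\sigma$ is a multiple of $v_\sigma$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The standard modules attached to a generic parameter are irreducible \cite[\S2]{mw12}. By Lemma \ref{free}, a member $\pi$ of the packet has $\pi^{K_H}\neq0$ if and only if $d(\pi,1_{SO(E)})=1$.

Up to scaling, $(V_0,E)$ and $(V_1,E)$ are the two relevant pure inner forms of this Bessel pair. The trivial representation of $SO(E)$ has parameter $1\oplus\eta$, where $\eta$ is the unramified quadratic character. By the local Gross--Prasad conjecture \cite{ggp12,wal12b,mw12}, exactly one member has $d(\pi,1_{SO(E)})=1$, and its sign at $\phi_i$ is
\[
\varepsilon(\tfrac12,\phi_i)\,\varepsilon(\tfrac12,\phi_i\otimes\eta)\,\eta(-1)^{\dim\phi_i/2}=(-1)^{a(\phi_i)}.
\]
Freeness is Lemma \ref{free}. The dimension formula follows from Theorem \ref{thm1} (2) and (\ref{count}).
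\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
At each $x\in S$, the local pair of quadratic spaces is similar to one of the pairs $(V_\epsilon,W)$. Start from a pure tensor with nonzero period. Fixing all its components except the one at $x$ gives a nonzero invariant form on $\pi_x\otimes\sigma_x$. By Theorem \ref{thm1} (3), we may replace that component by $v_{\pi_x}\otimes v_{\sigma_x}$. Do this for each $x\in S$ in turn.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Here $p$ is odd, $\epsilon=0$ and $n\geq2$. We first observe that
\[
K_{2i}=K_HC(i)\qquad(i\geq1).
\]
The inclusion $\subset$ follows from Lemma \ref{eichler}. Conversely, if $g\in C(i)$, then $(g-1)L\subset\pp^iL_0\subset L_{2i}$. Moreover, $Q(gz)=Q(z)$ forces $gz-z\in\pp^iL+\pp^{2i}z$. Hence $g\in K_{2i}$.

Let $g\in G(\oo)$. The vector $\pi(g)v^+$ is fixed by $C(j)$. Its average over $K_H$ is therefore its orthogonal projection to $\pi^{K_{2j}}=\C v_\pi$, which is $(\pi(g)v^+,v_\pi)v_\pi$. This averaging does not change the value of $\ell(\,\cdot\otimes v_\sigma)$, and (1) follows.

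Now let $j\geq2$, and suppose that $(\pi(g)v^+,v_\pi)\neq0$. Let $\bar V=L_0/\pp L_0$. The abelian group $C(j-1)/C(j)$ is $\mathfrak{so}(\bar V)=\bigwedge^2\bar V$, and we identify it with its dual by means of the quadratic form. Some character $Y\in\bigwedge^2\bar V$ must occur in both $v_\pi$ and $\pi(g)v^+$. We have $Y\neq0$, since the component of $v_\pi$ for the trivial character lies in $\pi^{K_{2j-2}}=0$.

As $v_\pi$ is fixed by $K_H$, the element $Y$ is orthogonal to $\bigwedge^2(\bar z^\perp)$. So $Y=\xi\wedge\bar z$ for some $\xi\in\bar V$. In the same way, $Y=\xi^+\wedge g\bar z^+$ for some $\xi^+$. Thus the plane defined by $Y$ contains both $\bar z$ and $g\bar z^+$. The orthogonal complements of these two vectors are nonsplit and split respectively, so their norms lie in different square classes of $\mathbb F_q^\times$. A degenerate plane represents at most one nonzero square class. Hence our plane is nondegenerate, and $Y$ is not nilpotent.

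It follows that $\pi$ contains an unrefined minimal $K$-type of depth $j-1$. By \cite[Theorem 5.2]{mp94}, the depth of $\pi$ is $j-1$. This proves (2).\qed

\begin{thebibliography}{DPRT24}

\bibitem[AAG12]{aag12} A. Aizenbud, N. Avni and D. Gourevitch, \emph{Spherical pairs over close local fields}, Comment. Math. Helv. \textbf{87} (2012).

\bibitem[Ana26]{ana26} U. K. Anandavardhanan, \emph{Newforms as test vectors for representations of Saito-Kurokawa type}, arXiv:2611.15483.

\bibitem[Art13]{art13} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. \textbf{61}, 2013.

\bibitem[AOY24]{aoy24} H. Atobe, M. Oi and S. Yasuda, \emph{Local newforms for generic representations of unramified odd unitary groups and the fundamental lemma}, Duke Math. J. \textbf{173} (2024).

\bibitem[BZ77]{bz77} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $\mathfrak p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977).

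\bibitem[Bor76]{bor76} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. \textbf{35} (1976).

\bibitem[BK98]{bk98} C. J. Bushnell and P. C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. \textbf{77} (1998).

\bibitem[Cas80]{cas80} W. Casselman, \emph{The unramified principal series of $\mathfrak p$-adic groups I}, Compositio Math. \textbf{40} (1980).

\bibitem[Che25]{che25} Y. Cheng, \emph{Local newforms for generic representations of $p$-adic ${\rm SO}_{2n+1}$: Uniqueness}, arXiv:2510.03068.

\bibitem[Che26]{che26} Y. Cheng, \emph{Local newforms for generic representations of $p$-adic ${\rm SO}_{2n+1}$: Reduction}, arXiv:2605.15678.

\bibitem[DPRT24]{dprt24} N. Dummigan, A. Pacetti, G. Rama and G. Tornar\'ia, \emph{Quinary forms and paramodular forms}, Math. Comp. \textbf{93} (2024).

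\bibitem[GGP12]{ggp12} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque \textbf{346} (2012).

\bibitem[Gro88]{gro88} B. H. Gross, \emph{Local orders, root numbers, and modular curves}, Amer. J. Math. \textbf{110} (1988).

\bibitem[Gro91]{gro91} B. H. Gross, \emph{Some applications of Gelfand pairs to number theory}, Bull. Amer. Math. Soc. \textbf{24} (1991).

\bibitem[Gro16]{gro16} B. H. Gross, \emph{On the Langlands correspondence for symplectic motives}, Izv. Math. \textbf{80} (2016).

\bibitem[GP91]{gp91} B. H. Gross and D. Prasad, \emph{Test vectors for linear forms}, Math. Ann. \textbf{291} (1991).

\bibitem[HR10]{hr10} T. Haines and S. Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory \textbf{14} (2010).

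\bibitem[Ish24]{ish24} H. Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups for generic parameters}, Int. Math. Res. Not. (2024).

\bibitem[JPSS81]{jpss81} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981).

\bibitem[MW12]{mw12} C. M\oe glin and J.-L. Waldspurger, \emph{La conjecture locale de Gross-Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque \textbf{347} (2012).

\bibitem[MP94]{mp94} A. Moy and G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994).

\bibitem[RS07]{rs07} B. Roberts and R. Schmidt, \emph{Local newforms for ${\rm GSp}(4)$}, Lecture Notes in Math. \textbf{1918}, Springer, 2007.

\bibitem[Sil78]{sil78} A. Silberger, \emph{The Knapp-Stein dimension theorem for $p$-adic groups}, Proc. Amer. Math. Soc. \textbf{68} (1978); correction, \textbf{76} (1979).

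\bibitem[Tsa13]{tsa13} P.-Y. Tsai, \emph{On newforms for split special odd orthogonal groups}, Ph.D. thesis, Harvard University, 2013.

\bibitem[Wal03]{wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003).

\bibitem[Wal12a]{wal12a} J.-L. Waldspurger, \emph{Une variante d'un r\'esultat de Aizenbud, Gourevitch, Rallis et Schiffmann}, Ast\'erisque \textbf{346} (2012).

\bibitem[Wal12b]{wal12b} J.-L. Waldspurger, \emph{La conjecture locale de Gross-Prasad pour les repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque \textbf{347} (2012).

\end{thebibliography}

\end{document}
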